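\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sig}{sig}

\begin{document}
\title{Necessary and Sufficient Conditions for Finite-Time Consensus in Networks of Dynamic Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study which order-preserving protocols bring $n$ integrators to consensus in finite time on an arbitrary directed graph. Let $\rho(r)$ be the least speed of the network among the states with disagreement $r$. We prove that the settling time from disagreement $D$ is at most $8n\int_0^D dr/\rho(r)$, and that the order $n$ of the factor is optimal. Up to a constant, the same integral bounds the worst settling time from below if there is a leader, or if the protocol is tame, for instance given by a formula in powers, exponentials, logarithms, maxima and minima. In both cases, finite-time and fixed-time consensus are equivalent to the convergence of the integral, and also to a condition on disturbance rejection. For networks with a leader, exact conditions are further obtained under independent switching and under communication delays. Examples show that the main theorem is sharp.
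\end{abstract}

\section{Introduction}

A consensus protocol is a local feedback rule by which a group of agents comes to share one value. Asymptotic consensus is by now well understood. The linear protocol of Olfati-Saber and Murray \cite{OM} succeeds on a fixed graph exactly when the graph has a spanning tree \cite{RB}, and Moreau \cite{Mo} treated nonlinear rules and changing graphs. For nonlinear order-preserving systems, convergence can be read from the set of equilibria \cite{AS,DFG}.

Many tasks require that agreement be exact after a finite time. Cort\'es \cite{Co} achieved this by discontinuous feedback. Wang and Xiao \cite{WX} achieved it by two continuous protocols built from fractional powers, and Hui, Haddad and Bhat \cite{HHB} developed an approach through homogeneity. Shang \cite{Sh} extended the first protocol of \cite{WX} to nonlinearities that obey a power-type inequality. Cao and Ren \cite{CR} treated a version of the second, with a common exponent, on switching directed graphs. Fixed-time protocols, whose settling time is bounded over all initial states, were studied in \cite{PPS,GG} and in many later papers; see the survey \cite{Zu}. Wei et al.\ \cite{We} found necessary and sufficient conditions for a family of discontinuous sign protocols.

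For continuous protocols, the results just listed are sufficient conditions for particular families, and their time estimates are upper bounds. Wang and Xiao ended their paper by asking which other protocols work, and what happens under switching and delays. They also pointed out that Lyapunov functions are hard to find on general graphs, and that the true settling time is hard to determine. For one scalar equation $\dot r=-\rho(r)$ there is no such difficulty: the settling time from $D$ is the Osgood integral $\int_0^D dr/\rho(r)$ \cite{Ha,BB}. To our knowledge, no counterpart of this fact has been available for general directed networks.

This paper provides one. We consider all continuous protocols $u=F(x)$ that use relative states and in which raising a neighbor's state never lowers an agent's input. No symmetry, balance, homogeneity or gradient structure is assumed. Put
\[
\rho(r)=\min\{\|F(x)\|_\infty:\ \max_i x_i-\min_i x_i=r\}.
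\]
Our main result, Theorem \ref{main}, states that the worst settling time $T(D)$ from disagreement at most $D$ satisfies
\[
c\int_0^D\frac{dr}{\rho(r)}\ \le\ T(D)\ \le\ 8n\int_0^D\frac{dr}{\rho(r)} .
\]
The upper bound always holds. The lower bound holds, with some $c>0$, if there is a leader or if $F$ is tame, and it can fail when both assumptions are dropped. The finite-time and fixed-time consensus problems are thereby reduced to a static minimization. We use this to classify standard families of protocols, to accelerate any asymptotically convergent order-preserving protocol, and to characterize finite-time consensus by disturbance rejection. For networks with a leader, we also find exact conditions under independent switching and under delays.

The main tool is a speed limit: at time $t$, no agent moves faster than $2nD/t$, whatever the graph and the gains. Estimates of order $1/t$ are classical for convex gradient flows \cite{Br} and for homogeneous contraction semigroups of degree different from one \cite{BC}. For averaged nonexpansive iterations in general normed spaces, the dimension-free rate is $1/\sqrt t$ \cite{CSV}. A bound of the form $n/t$ was proved for hitting probabilities of Markov chains in \cite{NPZ}, by a different argument. The use of a least speed together with tameness is inspired by Kurdyka's work on gradient flows \cite{Ku}; see \cite{HM} for extinction times in that setting.

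Section II collects background on graphs and tame functions, and Section III defines the class of protocols. The results are proved in Section IV and tested on three examples in Section V. Section VI lists what remains open.

\section{Preliminaries}

Throughout, $n\ge2$. In a directed graph on $\{1,\dots,n\}$, an edge $(j,i)$ means that agent $i$ receives the state of agent $j$, and $j$ is then a {\it neighbor} of $i$. A {\it root} is a vertex from which all others can be reached, so a root exists exactly when there is a spanning tree. Weights satisfy $a_{ij}>0$ if $(j,i)$ is an edge and $a_{ij}=0$ otherwise. The Laplacian is given by $(Lx)_i=\sum_j a_{ij}(x_i-x_j)$.

{\it Notations:} The vector of ones is $\one$, the indicator vector of a set $S$ is $\one_S$, and $e_i=\one_{\{i\}}$. Vector inequalities are componentwise, and $\|\cdot\|$ is the maximum norm. The {\it disagreement} $\osc x=\max_i x_i-\min_i x_i$ is a seminorm, and $\osc x\le2\|x\|$. We write $\sig(s)^\alpha=\sign(s)|s|^\alpha$ and $s_+=\max\{s,0\}$.

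\begin{lemma}[\cite{RB,WX}]\label{lap}
If the graph has a spanning tree, then the kernel of $L$ is spanned by $\one$. The range of $L$ is $\{y:\omega^Ty=0\}$, where $\omega\ge0$ is positive exactly at the roots.
\end{lemma}

An {\it o-minimal structure} is a family of subsets of the spaces $\R^k$ with two properties. First, it contains the semialgebraic sets and is closed under finite unions, complements, products and coordinate projections. Second, its members in $\R$ are finite unions of points and intervals. We fix any such structure and call a function {\it tame} if its graph belongs to it. Arithmetic operations, composition, maxima, minima, and minimization over a tame family of sets all preserve tameness \cite{vdD}. The structure can be chosen to contain the exponential, the logarithm, all real powers, $\tanh$ and $\arctan$ (see the Appendix). Beyond these closure rules, we need only the following consequence of the Monotonicity Theorem in the Appendix.

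\begin{lemma}\label{tame}
A tame function on $(0,\infty)$ has limits in $[-\infty,\infty]$ at $0$ and at $\infty$. Near each of these two ends, one of any two tame functions dominates the other.
\end{lemma}

\section{Problem Formulation}

Agent $i$ has a state $x_i\in\R$ and obeys $\dot x_i=u_i$. Under a protocol $u=F(x)$, the network is
\begin{equation}\label{sys}
\dot x=F(x).
\end{equation}

\begin{definition}\label{def}
A continuous protocol $F:\R^n\to\R^n$ is {\it order-preserving} if

(i) $F(0)=0$, and $F(x+c\one)=F(x)$ for all $x\in\R^n$ and $c\in\R$;

(ii) $F_i$ is non-decreasing in $x_j$ whenever $j\ne i$.
\end{definition}

All protocols below are order-preserving. It follows from (i) and (ii) that $F_i$ is non-increasing in $x_i$. The graph enters through the variables on which $F_i$ depends. An agent $\ell$ with $F_\ell\equiv0$ is called a {\it leader}, and the other agents are then {\it followers}. The {\it mirror} protocol $-F(-x)$ is again order-preserving.

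Two basic families are
\begin{equation}\label{node}
u_i=\phi_i\Big(\sum_j a_{ij}(x_j-x_i)\Big)
\end{equation}
and
\begin{equation}\label{edge}
u_i=\sum_j f_{ij}(x_j-x_i),
\end{equation}
where $\phi_i$ and $f_{ij}$ are continuous, non-decreasing and zero at $0$, and $f_{ij}\equiv0$ unless $(j,i)$ is an edge. The protocols of \cite{WX} have $\phi_i(s)=\sig(s)^{\alpha_i}$ and $f_{ij}(s)=a_{ij}\sig(s)^{\alpha_{ij}}$, with exponents in $(0,1)$. The class also contains the maximum, minimum, median and trimmed mean of the differences $x_j-x_i$. It is closed under sums, componentwise maxima and minima, and saturation of the inputs.

A solution {\it settles} if it equals a constant multiple of $\one$ from some time on, and the first such time is its {\it settling time}. The protocol solves the {\it finite-time consensus problem} if every solution settles. For $0<D\le\infty$, let $T(D)\in[0,\infty]$ be the supremum of the settling times over $\osc x(0)\le D$. The protocol solves the {\it fixed-time consensus problem} if $T(\infty)<\infty$.

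We call $\|F(x)\|$ the {\it speed} at $x$, and define the {\it least speed} and its Osgood integral by
\begin{equation}\label{rho}
\rho(r)=\min_{\osc x=r}\|F(x)\|,\qquad J(D)=\int_0^D\frac{dr}{\rho(r)},
\end{equation}
with $1/0=\infty$. The minimum exists because $\rho(r)=\min_{z\in\Sigma}\|F(rz)\|$, where
\[
\Sigma=\{z\in\R^n:\min_i z_i=0,\ \max_i z_i=1\}
\]
is compact. We also use the inverse quantity
\[
R(\eps)=\sup\{\osc x:\|F(x)\|\le\eps\}.
\]
It is the largest disagreement that a constant disturbance of size at most $\eps$ can hold in equilibrium.

\subsection{Basic Properties}

The following comparison property is classical in substance (cf.\ \cite{CT,AS}). We prove it because $F$ need not be Lipschitz.

\begin{property}\label{comp}
(i) If $x$ and $y$ are locally absolutely continuous, with $\dot x\le F(x)$ and $\dot y\ge F(y)$ almost everywhere, then $\max_i(x_i-y_i)$ is non-increasing.

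(ii) Each initial state gives exactly one solution of \eqref{sys} on $[0,\infty)$. For two solutions, $\|x-y\|$ and $\osc(x-y)$ are non-increasing, and $x(0)\le y(0)$ implies $x(t)\le y(t)$.

(iii) Along a solution, $\max_i x_i$, $-\min_i x_i$, $\max_i\dot x_i$ and $-\min_i\dot x_i$ are non-increasing. Hence so are the disagreement and the speed.

(iv) If $x$ is a solution, $y(0)=x(0)$, and $\|\dot y-F(y)\|\le\eps$ almost everywhere, then $\|y(t)-x(t)\|\le\eps t$.
\end{property}

\begin{IEEEproof}
The function $m=\max_i(x_i-y_i)$ is locally absolutely continuous. At almost every time, $\dot m=\dot x_i-\dot y_i$ for any maximizing index $i$. Since $x\le y+m\one$ with equality in coordinate $i$, Definition \ref{def} gives $F_i(x)\le F_i(y)$. Thus $\dot m\le0$, which proves (i).

Local solutions exist by Peano's theorem. Applying (i) in both orders gives uniqueness and the remaining claims of (ii). Comparison with the zero solution gives the first two claims of (iii), so solutions are bounded and global. For the other two claims, compare $x(t+h)$ with $x(t)$, divide by $h$, and let $h\downarrow0$. For (iv), compare $x$ with $y(t)\mp\eps t\one$.
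\end{IEEEproof}

\section{Main Results}

\subsection{A Speed Limit}

A high speed does not by itself reduce the disagreement, because the states might circulate. The next theorem limits how long this can go on.

\begin{theorem}\label{speed}
Every solution of \eqref{sys} satisfies
\begin{equation}\label{eqspeed}
\|\dot x(t)\|\le\frac{2n\,\osc x(0)}{t},\qquad t>0 .
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $D=\osc x(0)$, fix $\tau>0$, and let $\mu=\max_i\dot x_i(\tau)$. By passing to the mirror protocol, it suffices to prove $\mu\le2nD/\tau$. We may assume $\mu>0$. By Property \ref{comp}(iii), $\max_i\dot x_i(t)\ge\mu$ on $[0,\tau]$.

{\it Step 1:} For $0<\lambda<\mu$ and $0\le t\le\tau$, define
\[
W_\lambda(t)=\max_{h\ge0}\ \max_i\ \big[x_i(t+h)-x_i(t)-\lambda h\big].
\]
This is a vector version of the function in Riesz's rising sun lemma. The maximum exists because $x$ is bounded, and $W_\lambda\le D$. Some agent has velocity larger than $\lambda$ at time $t$, so $W_\lambda(t)>0$. For each $h$, the inner maximum is non-increasing in $t$ by Property \ref{comp}(i). Hence $W_\lambda$ is non-increasing.

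{\it Step 2:} Let $W_\lambda$ be differentiable at $t\in(0,\tau)$, and let $(h,i)$ attain the maximum at $t$. Since $W_\lambda(t)>0$, the time $s=t+h$ is larger than $t$. For all $t'$ near $t$,
\[
W_\lambda(t')\ge x_i(s)-x_i(t')-\lambda(s-t'),
\]
with equality at $t'=t$. The two sides therefore have the same derivative at $t$, that is, $-W_\lambda'(t)=\dot x_i(t)-\lambda$. This number is nonnegative by Step 1. Thus $-W'_\lambda(t)\ge G(t,\lambda)$, where
\[
G(t,\lambda)=\min\{\dot x_j(t)-\lambda:\ \dot x_j(t)\ge\lambda\}.
\]
A non-increasing function is differentiable almost everywhere, and its total decrease is at least the integral of minus its derivative. Hence
\begin{equation}\label{eqG}
\int_0^\tau G(t,\lambda)\,dt\le D,\qquad 0<\lambda<\mu .
\end{equation}

{\it Step 3:} Fix $t\in[0,\tau]$. At most $n-1$ of the velocities $\dot x_j(t)$ lie in $(0,\mu)$, so they cut this interval into at most $n$ pieces. On a piece $(a,b)$ we have $G(t,\lambda)\ge b-\lambda$. By the Cauchy--Schwarz inequality,
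\[
\int_0^\mu G(t,\lambda)\,d\lambda\ge\frac12\sum_{(a,b)}(b-a)^2\ge\frac{\mu^2}{2n}.
\]
The function $G$ is Borel measurable and nonnegative. Integrating \eqref{eqG} over $\lambda$ and exchanging the integrals gives $\tau\mu^2/(2n)\le\mu D$, as required.
\end{IEEEproof}

\begin{corollary}\label{equil}
The function $\rho$ is non-decreasing. If every equilibrium is a multiple of $\one$, then $\rho>0$ on $(0,\infty)$ and $\osc x(t)\to0$ for every solution. Otherwise, for every small $r>0$, we have $\rho(r)=0$, and some solution has $\osc x(t)\equiv r$.
\end{corollary}

\begin{IEEEproof}
Solutions are bounded, and by Theorem \ref{speed} all their limit points are equilibria. This gives the second statement.

Now let $y$ be an equilibrium with $\osc y=D>0$, let $0<r\le D$, and take $x(0)=(r/D)y$. Then $\osc(x(t)-y)\le D-r$, so $\osc x(t)\ge r$, and hence $\osc x(t)\equiv r$. A limit point of this solution shows that $\rho(r)=0$.

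Finally, let $r<D$ and start from a state with disagreement $D$ and speed $\rho(D)$. If the solution reaches disagreement $r$, then $\rho(r)\le\rho(D)$ by Property \ref{comp}(iii). If it does not, there is an equilibrium with disagreement at least $r$, and $\rho(r)=0$.
\end{IEEEproof}

\subsection{Networks With Fixed Topology}

We can now state the criterion.

\begin{theorem}\label{main}
Let $F$ be an order-preserving protocol.

(i) $T(D)\le 8nJ(D)$ for all $0<D\le\infty$.

(ii) Suppose that there is a leader or that $F$ is tame. Then there is $c>0$ such that $T(D)\ge cJ(D)$ for all $0<D\le\infty$. Moreover, if $J(1)=\infty$, some solution never settles. With a leader, one may take $c=2^{-n}(4n)^{-2}$.

Under either assumption in (ii), therefore, $F$ solves the finite-time consensus problem if and only if $\int_0^1dr/\rho(r)<\infty$. It solves the fixed-time consensus problem if and only if $\int_0^\infty dr/\rho(r)<\infty$.
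\end{theorem}

The difficulty in (ii) is that the slowest states at different values of $r$ may be unrelated, whereas we need a single solution that is slow at many scales. For tame protocols, the following lemma supplies such a solution.

\begin{lemma}\label{slow}
Let $F$ be tame, with $\rho>0$ on $(0,\infty)$, and let $e\in\{0,\infty\}$. Let $\gamma\ge\rho$ be a tame function such that $\gamma(r)\le3\gamma(r/2)$ for $r$ near $e$. Then there are $K\ge1$ and $c>0$ such that the following holds for all $r$ near $e$. A solution that starts with disagreement $r$ and speed at most $K\gamma(r)$ needs time at least $cr/\gamma(r)$ to reach disagreement $r/2$. Its speed is then at most $K\gamma(r/2)$.
\end{lemma}

\begin{IEEEproof}
Give $\Sigma$ the metric $\osc(z-z')$. For $K\ge1$, the set
\[
Z_K(r)=\{z\in\Sigma:\|F(rz)\|\le K\gamma(r)\}
\]
is compact and nonempty. Let $\delta_K(r,z)$ be the distance from $z\in\Sigma$ to $Z_K(r)$. For fixed $K$ and $z$, this is a bounded tame function of $r$. By Lemma \ref{tame}, it has a limit $\delta_K(z)$ as $r\to e$. All these functions are $1$-Lipschitz in $z$ and $\Sigma$ is compact, so the convergence is uniform in $z$.

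The functions $\delta_K(z)$ are non-increasing in $K$. For the same reason, they converge uniformly as $K\to\infty$. Choose $K_0\ge1$ such that $\delta_{K_0}(z)\le\delta_K(z)+1/24$ for all $z$ and all $K\ge K_0$, and then set $K=32nK_0$. For $r$ near $e$ and every $z\in Z_K(r)$,
\begin{equation}\label{near}
\delta_{K_0}(r,z)\le\delta_{K_0}(z)+\tfrac1{24}\le\delta_K(z)+\tfrac2{24}\le\delta_K(r,z)+\tfrac3{24}=\tfrac18 .
\end{equation}

Let $x$ be a solution as in the statement. By \eqref{near} and translation invariance, there is a solution $y$ with $\osc y(0)=r$, speed at most $K_0\gamma(r)$, and $\osc(x(0)-y(0))\le r/8$. By Corollary \ref{equil}, there is a first time $t_1$ at which $\osc x(t_1)=r/2$. Property \ref{comp} gives
\[
\frac r2\ge\osc y(t_1)-\frac r8\ge r-2K_0\gamma(r)t_1-\frac r8 .
\]
Thus $t_1\ge3r/(16K_0\gamma(r))$. By Theorem \ref{speed},
\[
\|\dot x(t_1)\|\le\frac{2nr}{t_1}\le\frac{32}3nK_0\gamma(r)\le K\gamma(r/2).
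\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
It suffices to treat finite $D$. We prove (i) first, and then the two cases of (ii).

{\it Step 1: The upper bound.} Suppose that $\osc x(0)\le r$ and $\osc x(t)>r/2$. Theorem \ref{speed} and the monotonicity of $\rho$ give $\rho(r/2)\le2nr/t$. So the disagreement is at most $r/2$ after time
\[
\frac{2nr}{\rho(r/2)}\le8n\int_{r/4}^{r/2}\frac{ds}{\rho(s)} .
\]
Summing over $r=D,D/2,D/4,\dots$ shows that the disagreement vanishes by time $8nJ(D)$. From then on the solution is constant, by uniqueness. This proves (i).

If some equilibrium is not a multiple of $\one$, then (ii) follows from Corollary \ref{equil}. We therefore assume from now on that $\rho>0$ on $(0,\infty)$.

{\it Step 2: Networks with a leader.} Let $\ell$ be a leader and put $r_k=D(4n)^{-k}$. Then
\begin{equation}\label{sumJ}
J(D)\le\sum_{k\ge1}\frac{r_{k-1}}{\rho(r_k)}=4n\sum_{k\ge1}\frac{r_k}{\rho(r_k)} .
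\end{equation}
Choose $y^k$ with $y^k_\ell=0$, disagreement $r_k$ and speed $\rho(r_k)$. For some sign $\sigma_k$, the largest coordinate of $\sigma_ky^k$ is at least $r_k/2$. The nonnegative coordinates of this vector then leave a gap of length at least $r_k/(2n)$. Hence there are $b_k\ge0$ and a nonempty set $S_k$ of followers such that
\begin{equation}\label{gap}
\sigma_ky^k_i\le b_k\quad(i\notin S_k),\qquad b_k+\frac{r_k}{2n}\le\sigma_ky_i^k\le r_k\quad(i\in S_k).
\end{equation}
There are fewer than $2^n$ possible pairs $(\sigma_k,S_k)$. So for one pair $(\sigma,S)$, the index set $\mathcal K=\{k:(\sigma_k,S_k)=(\sigma,S)\}$ satisfies
\begin{equation}\label{pigeon}
\sum_{k\in\mathcal K}\frac{r_k}{\rho(r_k)}\ge2^{-n}\sum_{k\ge1}\frac{r_k}{\rho(r_k)},
\end{equation}
where both sides may be infinite. By passing to the mirror protocol, assume $\sigma=+1$.

Let $x(0)=D\one_S$. Then $x(t)\ge0$ and $x_\ell(t)=0$ for all $t$. Suppose that $\min_{i\in S}x_i(t)\ge r_k$ for some $t$ and some $k\in\mathcal K$. By \eqref{gap}, $x(t)\ge y^k-b_k\one$. The solution from the latter state has speed at most $\rho(r_k)$. Comparison with it gives
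\[
\min_{i\in S}x_i(t+s)\ge\frac{r_k}{2n}-s\rho(r_k)\ge r_{k+1},\qquad 0\le s\le\frac{r_k}{4n\rho(r_k)} .
\]
Starting at $t=0$, we apply this to the elements of $\mathcal K$ in increasing order. It follows that $x$ does not settle before time $\sum_{k\in\mathcal K}r_k/(4n\rho(r_k))$. By \eqref{sumJ} and \eqref{pigeon}, this time is at least $2^{-n}(4n)^{-2}J(D)$. In particular, $x$ never settles if $J(D)=\infty$.

{\it Step 3: Tame protocols, small disagreement.} The function $\rho$ is tame, and so is $\gamma(r)=\max\{\rho(r),r\}$. The ratio $\gamma(r)/\gamma(r/2)$ has a limit at $0$. If the limit exceeded $2$, then $2^k\gamma(2^{-k})$ would tend to $0$, contrary to $\gamma(r)\ge r$. Hence Lemma \ref{slow} applies with $e=0$, on some interval $(0,r_0]$. By Lemma \ref{tame}, we may shrink this interval so that either $\gamma=\rho$ or $\gamma(r)=r$ throughout it. In both cases $\int_0^Ddr/\gamma(r)\ge J(D)$ for $D\le r_0$.

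For $D\le r_0$, start from a state with disagreement $D$ and speed $\rho(D)$. Apply Lemma \ref{slow} successively with $r=D,D/2,\dots$. The settling time of this one solution is at least
\[
c\sum_{k\ge0}\frac{2^{-k}D}{\gamma(2^{-k}D)}\ge c\int_0^{2D}\frac{dr}{\gamma(r)}\ge cJ(D).
\]
If $J(1)=\infty$, the solution never settles, and (ii) is proved.

{\it Step 4: Tame protocols, large disagreement.} Let $J(1)<\infty$ and $D\ge r_0$. Then $T(D)\ge cJ(r_0)>0$ by Step 3. If $J(\infty)<\infty$, this gives (ii) with a smaller constant.

Suppose that $J(\infty)=\infty$. The limit of $\rho(r)/\rho(r/2)$ at $\infty$ is at most $2$, since otherwise $\sum_{k\ge0}2^k/\rho(2^k)$ would converge. So Lemma \ref{slow} applies with $e=\infty$ and $\gamma=\rho$, on some interval $[r_1,\infty)$ and with some constant $c_1$. Using it for those $r=2^{-k}D$ that are at least $r_1$, we obtain as in Step 3
\[
T(D)\ge c_1\big(J(D)-J(2r_1)\big).
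\]
Use this bound when $J(D)\ge2J(2r_1)$, and the bound $T(D)\ge cJ(r_0)$ otherwise. This proves (ii).
\end{IEEEproof}

We give three applications. Call a function $\phi$ {\it Osgood} if it is positive on $(0,\infty)$ and $\int_0^1ds/\phi(s)<\infty$.

\begin{corollary}\label{cornode}
In protocol \eqref{node}, let every $\phi_i$ be odd, strictly increasing and tame, and let the graph have a spanning tree. Finite-time consensus holds if and only if all $\phi_i$ are Osgood, with the possible exception of one root. Fixed-time consensus holds if and only if, in addition, $\int_1^\infty ds/\phi_i(s)<\infty$ for all $i$, with the possible exception of one root, not necessarily the same.
\end{corollary}

\begin{IEEEproof}
By Lemma \ref{lap}, $\|Lx\|$ lies between two positive multiples of $\osc x$. If $k$ is a root, then $\omega^TLx=0$ expresses $(Lx)_k$ through the other coordinates. Hence, for some $c>0$,
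\[
\rho(r)\ge\min_{i\ne k}\phi_i(cr).
\]
This gives sufficiency at both ends of the integral. If $i$ is not a root, then $e_i$ is in the range of $L$, so $\rho(r)\le\phi_i(Cr)$ for some $C$. If $i\ne j$ are roots, then $e_i/\omega_i-e_j/\omega_j$ is in the range, so $\rho(r)\le\max\{\phi_i(Cr),\phi_j(Cr)\}$. By Lemma \ref{tame}, this maximum equals one of its two terms near each end. Theorem \ref{main} now gives necessity.
\end{IEEEproof}

{\it Remark:} The sufficiency part does not use tameness. It contains Theorem 1 of \cite{WX}, and it covers gains such as $s\,\ln^2(1/|s|)$ near $0$, which are weaker than every fractional power and fail the condition of \cite{Sh}. The number of exceptional agents plays a related role for the sign protocols of \cite{We}.

\begin{corollary}\label{coredge}
In protocol \eqref{edge}, let the graph be undirected, and let $f_{ij}=f_{ji}$ be odd, strictly increasing and tame on each edge. Finite-time consensus holds if and only if the edges with Osgood couplings form a connected spanning subgraph.
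\end{corollary}

\begin{IEEEproof}
Let $\kappa(r)$ be the minimum of $\sum_{i\in S,\,j\notin S}f_{ij}(r)$ over nonempty proper subsets $S$. The states $r\one_S$ give $\rho(r)\le\kappa(r)$. A state with disagreement $r$ has a gap of length at least $r/n$ between consecutive values. Summing $u_i$ over the agents above this gap cancels the internal terms, and gives $n\rho(r)\ge\kappa(r/n)$. Hence $J(1)<\infty$ if and only if every cut sum is Osgood. By Lemma \ref{tame}, this means that every cut contains an Osgood edge.
\end{IEEEproof}

\begin{corollary}
Let $F$ be any order-preserving protocol whose equilibria are the multiples of $\one$. Then there is a continuous, odd, non-decreasing function $\phi$ such that $u_i=\phi(F_i(x))$ solves the finite-time consensus problem. If $\rho$ is unbounded, $\phi$ can be chosen so that $T(\infty)$ is below any prescribed positive number.
\end{corollary}

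\begin{IEEEproof}
The new protocol has least speed $\phi\circ\rho$. By Corollary \ref{equil}, $R(\eps)\to0$ as $\eps\to0$. Also $R(\rho(r))\ge r$. Let $\psi=\min\{R,1\}^{1/2}$ and $\phi(\eps)=\int_1^2\psi(s\eps)\,ds$ for $\eps\ge0$, extended to an odd function. Then $\phi$ is continuous and non-decreasing, and $\phi(\rho(r))\ge r^{1/2}$ for $r\le1$. If $\rho$ is unbounded, then $R$ is finite, and we take $\psi=K(R^{1/2}+R^2)$ with $K$ large instead. Theorem \ref{main}(i) applies in both cases.
\end{IEEEproof}

\subsection{Performance Analysis}

For homogeneous protocols, the dependence on $n$ disappears. The reason is that Theorem \ref{speed} can be replaced by the scaling argument of B\'enilan and Crandall \cite{BC}.

\begin{theorem}\label{homog}
Let $0<\alpha<1$. Suppose that $F(\lambda x)=\lambda^\alpha F(x)$ for all $\lambda>0$, and that $\rho(1)>0$. Then
\[
\frac12\,\frac{D^{1-\alpha}}{\rho(1)}\le T(D)\le\frac4{(1-\alpha)^2}\,\frac{D^{1-\alpha}}{\rho(1)} .
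\]
\end{theorem}

\begin{IEEEproof}
Here $\rho(r)=\rho(1)r^\alpha$. From a state with disagreement $D$ and speed $\rho(D)$, the disagreement falls at rate at most $2\rho(D)$. This gives the lower bound.

For the upper bound, translate the solution so that $\|x(0)\|\le D/2$. The curve $\lambda x(\lambda^{\alpha-1}t)$ is also a solution, so it stays within $|\lambda-1|D/2$ of $x(t)$. Differentiation at $\lambda=1$ gives $\|x(t)-(1-\alpha)t\dot x(t)\|\le D/2$. Hence $\|\dot x(t)\|\le D/((1-\alpha)t)$. Step 1 of the proof of Theorem \ref{main}, with $1/(1-\alpha)$ in place of $2n$, yields $T(D)\le4J(D)/(1-\alpha)$.
\end{IEEEproof}

{\it Remark:} For both protocols of \cite{WX} with a common exponent, this determines the worst settling time on every directed graph, up to a factor that depends only on $\alpha$. For the first protocol,
\[
\rho(1)=\eta^\alpha,\qquad\eta=\min_{z\in\Sigma}\|Lz\| .
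\]
Thus $\eta$ takes over the role that algebraic connectivity has in the upper bounds of \cite{WX}. It can be computed by $n(n-1)$ linear programs, one for each choice of the top and bottom agents.

Finite-time stable systems are known to reject small disturbances well \cite{BB}. In our class, this statement has a converse. Let $R^*(\eps)$ be the supremum of $\limsup_{t\to\infty}\osc x(t)$ over all solutions of
\[
\dot x=F(x)+w(t),
\]
where $w$ is measurable and $\|w(t)\|\le\eps$.

\begin{theorem}\label{dist}
For every $\eps>0$,
\[
R(\eps)\le R^*(\eps)\le2R(16n\eps).
\]
If there is a leader or $F$ is tame, then finite-time consensus holds if and only if
\[
\int_0^1\frac{\min\{R^*(\eps),1\}}{\eps^2}\,d\eps<\infty,
\]
and fixed-time consensus holds if and only if $\int_0^\infty R^*(\eps)\eps^{-2}d\eps<\infty$.
\end{theorem}

\begin{IEEEproof}
The constant disturbance $w=-F(x(0))$ gives the left inequality.

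For the right one, let $r>R(16n\eps)$. Suppose that $\osc x(t)\le D$, where $D\ge r$, and put $h=D/(8\eps)$. By Theorem \ref{speed}, the undisturbed solution from $x(t)$ has speed at most $16n\eps$ after time $h$. Its disagreement is then at most $r$. By Property \ref{comp}(iv), $\osc x(t+h)\le r+D/4$, and $\osc x\le5D/4$ on $[t,t+h]$. The iterates of $D\mapsto r+D/4$ converge to $4r/3$, and each step lasts at least $r/(8\eps)$. Hence $R^*(\eps)\le5r/3$.

Writing $1/\rho(r)=\int_{\rho(r)}^\infty\eps^{-2}d\eps$ and exchanging the integrals, we get
\begin{equation}\label{JR}
J(D)=\int_0^\infty\frac{\min\{R(\eps),D\}}{\eps^2}\,d\eps .
\end{equation}
The remaining claims now follow from Theorem \ref{main}.
\end{IEEEproof}

\subsection{Networks With Switching Topology}

Let the network have a leader. Suppose that each follower $i$ has a finite set $\mathcal F_i$ of feedback laws, for example one for each possible set of neighbors. Each law satisfies the conditions on $F_i$ in Definition \ref{def}. The followers switch among their laws independently, according to arbitrary measurable signals, and solutions are understood in the sense of Carath\'eodory. A choice of one law for each follower is called a {\it frozen} protocol.

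\begin{theorem}\label{switch}
All solutions settle under all switching signals if and only if every frozen protocol solves the finite-time consensus problem. In that case, the settling time from disagreement $D$ is at most $8n\int_0^Ddr/\rho_*(r)$, where $\rho_*$ is the minimum of the least speeds of the frozen protocols.
\end{theorem}

\begin{IEEEproof}
Constant signals give necessity. Conversely, by Theorem \ref{main}(ii), the reciprocal of the least speed of each frozen protocol is integrable on $(0,D)$. There are finitely many of them, so $1/\rho_*$ is integrable too.

Define $F_i^+=\max_{f\in\mathcal F_i}f$ and $F_i^-=\min_{f\in\mathcal F_i}f$ for the followers, and let both be zero for the leader. These protocols are order-preserving. At each state, each of them agrees with some frozen protocol, so their least speeds are at least $\rho_*$. Let $x^\pm$ be their solutions from $x(0)$. By Theorem \ref{main}(i), both settle at the leader's state within the stated time. By Property \ref{comp}(i), $x^-\le x\le x^+$.
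\end{IEEEproof}

\subsection{Networks With Communication Delays}

We keep the setting of the last subsection and add delays. Agent $i$ now evaluates its current law at the vector whose $i$th entry is $x_i(t)$ and whose $j$th entry, for $j\ne i$, is $x_j(t-\tau_{ij}(t))$. The delays are measurable, nonnegative and bounded. The initial history is continuous, and the leader's state is identically $0$. Sufficient conditions for a specially designed protocol are given in \cite{STKZ}. Here we find an exact condition.

Let $S$ be a set of followers, $i\in S$, and $\sigma=\pm1$. For $f\in\mathcal F_i$ and $s>0$, put
\[
g_{f,s}(z)=-\sigma f\big(\sigma ze_i+\sigma s\one_{S\setminus\{i\}}\big),\qquad z\ge0 .
\]
This is the velocity of agent $i$ toward the leader while the rest of $S$ is held at distance $s$. It is non-decreasing in $z$ and non-increasing in $s$. We say that $i$ {\it escapes from $(S,\sigma)$} if, for every $f\in\mathcal F_i$, the function $g_{f,s}$ is Osgood for some $s>0$. In that case, $g_s=\min_{f\in\mathcal F_i}g_{f,s}$ is Osgood for all small $s$. The next condition is similar in form to the robustness conditions of resilient consensus \cite{LZKS}.

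\begin{theorem}\label{delay}
Suppose that, for every nonempty set $S$ of followers and each sign $\sigma$, some agent of $S$ escapes from $(S,\sigma)$. Then every solution settles, under all switching signals and all bounded delays. If this condition fails, there are a frozen protocol and a constant initial history for which the solution never settles, under any delays that are bounded away from zero.
\end{theorem}

\begin{IEEEproof}
An agent whose state is at least every value that it reads does not move up. Hence the running maximum of all states, history included, has derivative zero almost everywhere. The same holds for the running minimum. So every solution stays within the range of its initial history.

{\it Step 1: Sufficiency.} Let $M=\max_j\limsup_{t\to\infty}x_j(t)\ge0$, and suppose that $M>0$. The set $S$ of agents that attain this maximum consists of followers. Let $i$ escape from $(S,+1)$. Take $s$ so small that $g_{2s}$ is Osgood and $\limsup x_j<M-s$ for all $j\notin S$. For large $t$, the values read by $i$ are at most $M+s$ on $S$ and at most $M-s$ off $S$. Then $z=x_i-M+s$ satisfies $\dot z\le-g_{2s}(z)$ whenever $z>0$. So $z\le0$ eventually, which contradicts $i\in S$. Thus $M=0$.

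Now let $S$ be the set of agents that are positive at arbitrarily late times. If it is nonempty, let $i$ escape from $(S,+1)$, and choose $s$ such that $g_s$ is Osgood. For large $t$, the values read by $i$ are at most $s$ on $S$ and at most $0$ off $S$. Hence $\dot x_i\le-g_s(x_i)$ whenever $x_i>0$. So $x_i\le0$ from a finite time on, again a contradiction. Thus $x(t)\le0$ eventually. The mirror argument gives $x(t)\ge0$ eventually.

{\it Step 2: Necessity.} By symmetry, assume that no agent of $S$ escapes from $(S,+1)$. Freeze each $i\in S$ at a law $f$ for which no $g_{f,s}$ is Osgood, and freeze the other followers arbitrarily. Take the history $\one_S$, and let all delays be at least $h>0$. The solution is obtained by solving scalar equations on consecutive intervals of length $h$, and it is nonnegative.

Suppose that all agents of $S$ stay above some $s>0$ up to time $t_0$. On $[t_0,t_0+h]$, each $i\in S$ satisfies $\dot x_i\ge-g_{f,s}(x_i)$. Either $g_{f,s}\le0$ near $0$, or it is positive with $\int_0^1dz/g_{f,s}(z)=\infty$. In both cases, $x_i$ stays positive on this closed interval. By induction, the agents of $S$ never reach the leader.
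\end{IEEEproof}

Delays defeat strictly increasing couplings on a cycle even when there is no leader.

\begin{theorem}\label{cycle}
Let $F$ be a fixed protocol. Suppose that its graph has a directed cycle such that $F_i$ is strictly increasing in $x_j$ for each edge $(j,i)$ of the cycle. Then, for every $h>0$, there are piecewise continuous delays in $[h,2h]$ and a solution that never settles.
\end{theorem}

\begin{IEEEproof}
Let $(j,i)$ be an edge of the cycle, and suppose that $x_j$ is not constant on $[t_0-h,t_0]$. On $[t_0,t_0+h]$, give all other edges the delay $h$. Give $(j,i)$ either the delay $h$ or the delay $h+t-t_0$. If $x_i$ were constant on this interval under both choices, then $F_i$ would vanish at two vectors that differ only in the $j$th entry. Strict monotonicity would give $x_j(t-h)=x_j(t_0-h)$ throughout, which is false. So one choice makes $x_i$ nonconstant on $[t_0,t_0+h]$. Start with a history in which one agent of the cycle is nonconstant on $[-h,0]$, and repeat the construction around the cycle forever.
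\end{IEEEproof}

{\it Remark:} On a graph with a spanning tree, each protocol of \cite{WX} therefore settles under all bounded delays if and only if the graph is acyclic. Indeed, in an acyclic graph the root is a leader, and each nonempty set $S$ of followers has a member with no neighbor in $S$. That member escapes. Other protocols can tolerate cycles. For example, let agents $1$ and $2$ track the leader. Let each of agents $3$ and $4$ track the median of $x_1$, $x_2$ and the other's state. If all four use the gain $\sig(\cdot)^{1/2}$, the condition of Theorem \ref{delay} holds.

\section{Examples}

The first example shows that the factor $8n$ in Theorem \ref{main} cannot be replaced by any number below $n/\pi^2$. By Step 1 of the proof of that theorem, the factor $2n$ in Theorem \ref{speed} then has the optimal order as well.

\begin{example}[Directed ring]
Let $n\ge3$ and $u_k=\phi(x_{k-1}-x_k)$, with indices modulo $n$, where
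\[
\phi(s)=s+\sign(s)\min\{|s|^{1/2},1\}.
\]
One of the two arcs between the top and bottom agents has at most $n/2$ edges. Hence $\rho(r)\ge\phi(2r/n)$, and $J(D)\le\frac n2\ln D+O(1)$ as $D\to\infty$.

Put $a=1-\cos(2\pi/n)\le2\pi^2/n^2$ and $b=\sin(2\pi/n)$. The functions
\[
y_k(t)=\tfrac D2e^{-at}\cos(2\pi k/n-bt)
\]
solve $\dot y_k=y_{k-1}-y_k$, so $\|\dot y-F(y)\|\le1$. They have mean zero and root mean square $De^{-at}/\sqrt8$, and $\osc y(0)\le D$. By Property \ref{comp}(iv), the solution from $y(0)$ satisfies $\osc x(t)\ge De^{-at}/3-2t$. Therefore $T(D)\ge(1-o(1))a^{-1}\ln D$, and
\[
\liminf_{D\to\infty}\frac{T(D)}{J(D)}\ge\frac2{na}\ge\frac n{\pi^2}.
\]
\end{example}

The second example shows that on directed graphs, in contrast to Corollary \ref{coredge}, the couplings cannot be tested one at a time.

\begin{example}[Three agents]
Let agent $3$ be a leader, and let
\[
u_1=\sig(x_3-x_1)^{1/2}+f(x_2-x_1),\qquad u_2=\sig(x_1-x_2)^{1/2},
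\]
where $f$ is continuous, odd and increasing. If the speed is at most $\eps$, then $|x_2-x_1|\le\eps^2$ and $|x_1-x_3|\le(\eps+f(\eps^2))^2$. Both bounds are attained, with $x_3<x_1<x_2$, when $u_1=u_2=-\eps$. Hence
\[
R(\eps)=\eps^2+\big(\eps+f(\eps^2)\big)^2 .
\]
By \eqref{JR} and Theorem \ref{main}, finite-time consensus holds if and only if $\int_0^1f(s)^2s^{-3/2}ds<\infty$. For $f(s)=s^{1/4}(\ln(1/s))^{-p}$ at small $s>0$, this means $p>1/2$. So making a link stronger can destroy finite-time consensus.
\end{example}

The last example shows that Theorem \ref{main}(ii) needs one of its two assumptions.

\begin{example}[Counterexample]
Let $\eps_1=1/16$ and $\eps_{k+1}=\eps_k^4$. Let $a$ be continuous and non-decreasing, zero on $(-\infty,0]$, and equal to $\eps_k$ on $[\eps_k^3,\eps_k]$ for each $k$. Consider the order-preserving protocol
\[
u_1=(x_2-x_1)_+^{1/2}-a(x_1-x_3),\quad u_2=a(x_1-x_2),\quad u_3=\sig(x_2-x_3)^{1/2}.
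\]
The states $(r,0,0)$ give $\rho\le a$, so $J(1)\ge\sum_k(1-\eps_k^2)=\infty$. Nevertheless, every solution settles. To see this, put $p=x_1-x_2$ and $q=x_2-x_3$, so that
\[
\dot p=(-p)_+^{1/2}-a(p+q)-a(p),\qquad\dot q=a(p)-\sig(q)^{1/2}.
\]
Once $p\le0$, it stays so. Then $q$ vanishes in finite time, and afterwards so does $p$.

Suppose instead that $p>0$ forever. Then $p$ decreases to $0$, and $q\ge0$ eventually. Take $\eps=\eps_k$ with $k$ large, and let $I$ be the time interval in which $p$ falls from $\eps/2$ to $\eps^3$. On $I$ we have $\dot q=\eps-\sqrt q$. If $q<\eps^2/4$ throughout $I$, then $\dot p=-2\eps$ and $\dot q\ge\eps/2$ there. In that case $I$ has length at least $1/5$, and $q$ gains at least $\eps/10$, which is impossible. So $q$ reaches $\eps^2/4$, and it cannot fall below that level during $I$.

For a further time $\eps/2$, the inequality $\dot q\ge-\sqrt q$ keeps $q\ge\eps^2/16\ge\eps^3$, and so $\dot p\le-\eps$. Thus $p$ loses at least $\eps^2/2>\eps^3$, a contradiction.
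\end{example}

\section{Conclusion}

An order-preserving network settles within $8n$ times the settling time of the scalar equation $\dot r=-\rho(r)$, where $\rho$ is its least speed. If the network has a leader or its protocol is tame, this scalar equation also decides whether finite-time and fixed-time consensus occur, and it gives the worst settling time up to constants. For networks with a leader, we have also characterized finite-time consensus under independent switching and under bounded delays.

Several cases are not covered. Theorems \ref{switch} and \ref{delay} use the leader, and we have no criterion for general order-preserving protocols under switching or delays without one. The constant in the lower bound for tame protocols is not explicit. Agents of higher order generally do not preserve order, so a criterion for them would need a substitute for Theorem \ref{speed}.

\appendices
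\section{}

{\it Monotonicity Theorem (\cite{vdD}, Chapter 3):} Let $f:(a,b)\to\R$ be tame, where $-\infty\le a<b\le\infty$. There are finitely many points $a=a_0<a_1<\dots<a_m=b$ such that, on each $(a_k,a_{k+1})$, the function $f$ is either constant, or continuous and strictly monotone.

{\it O-minimality Theorem (\cite{DMM}):} There is an o-minimal structure that contains the graph of the exponential function on $\R$, and the graph of the restriction to $[-1,1]^k$ of every function that is real analytic near that cube.

\begin{thebibliography}{99}

\bibitem{OM} R. Olfati-Saber and R. M. Murray, ``Consensus problems in networks of agents with switching topology and time-delays,'' {\it IEEE Trans. Autom. Control}, vol. 49, 2004.

\bibitem{RB} W. Ren and R. W. Beard, ``Consensus seeking in multiagent systems under dynamically changing interaction topologies,'' {\it IEEE Trans. Autom. Control}, vol. 50, 2005.

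\bibitem{Mo} L. Moreau, ``Stability of multiagent systems with time-dependent communication links,'' {\it IEEE Trans. Autom. Control}, vol. 50, 2005.

\bibitem{AS} D. Angeli and E. D. Sontag, ``Translation-invariant monotone systems, and a global convergence result for enzymatic futile cycles,'' {\it Nonlinear Anal. Real World Appl.}, vol. 9, 2008.

\bibitem{DFG} D. Deplano, M. Franceschelli, and A. Giua, ``Novel stability conditions for nonlinear monotone systems and consensus in multiagent networks,'' {\it IEEE Trans. Autom. Control}, vol. 68, 2023.

\bibitem{Co} J. Cort\'es, ``Finite-time convergent gradient flows with applications to network consensus,'' {\it Automatica}, vol. 42, 2006.

\bibitem{WX} L. Wang and F. Xiao, ``Finite-time consensus problems for networks of dynamic agents,'' arXiv:math/0701724, 2007; journal version in {\it IEEE Trans. Autom. Control}, vol. 55, pp. 950--955, 2010. References here are to the arXiv version.

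\bibitem{HHB} Q. Hui, W. M. Haddad, and S. P. Bhat, ``Finite-time semistability and consensus for nonlinear dynamical networks,'' {\it IEEE Trans. Autom. Control}, vol. 53, 2008.

\bibitem{Sh} Y. Shang, ``Finite-time consensus for nonlinear multi-agent systems with fixed topologies,'' arXiv:0909.3165, 2009.

\bibitem{CR} Y. Cao and W. Ren, ``Finite-time consensus for multi-agent networks with unknown inherent nonlinear dynamics,'' arXiv:1302.4761, 2013.

\bibitem{PPS} S. E. Parsegov, A. E. Polyakov, and P. S. Shcherbakov, ``Fixed-time consensus algorithm for multi-agent systems with integrator dynamics,'' in {\it Proc. IFAC NecSys}, 2013.

\bibitem{GG} D. G\'omez-Guti\'errez, C. R. V\'azquez, S. \v{C}elikovsk\'y, J. D. S\'anchez-Torres, and J. Ruiz Le\'on, ``On finite-time and fixed-time consensus algorithms for dynamic networks switching among disconnected digraphs,'' arXiv:1811.00111, 2018.

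\bibitem{Zu} Z. Zuo, J. Tang, R. Ke, B. Ning, and Q.-L. Han, ``Fixed-time consensus control of general dynamical multiagent systems: Methodologies and applications,'' 2026.

\bibitem{We} J. Wei, B. Besselink, J. Wu, H. Sandberg, and K. H. Johansson, ``Finite-time consensus protocols for multi-dimensional multi-agent systems,'' arXiv:1705.02189, 2017.

\bibitem{Ha} V. T. Haimo, ``Finite time controllers,'' {\it SIAM J. Control Optim.}, vol. 24, 1986.

\bibitem{BB} S. P. Bhat and D. S. Bernstein, ``Finite-time stability of continuous autonomous systems,'' {\it SIAM J. Control Optim.}, vol. 38, 2000.

\bibitem{Br} H. Brezis, {\it Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem{BC} P. B\'enilan and M. G. Crandall, ``Regularizing effects of homogeneous evolution equations,'' in {\it Contributions to Analysis and Geometry}. Johns Hopkins Univ. Press, 1981.

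\bibitem{CSV} R. Cominetti, J. A. Soto, and J. Vaisman, ``On the rate of convergence of Krasnosel'ski\u{\i}--Mann iterations and their connection with sums of Bernoullis,'' {\it Israel J. Math.}, vol. 199, 2014.

\bibitem{NPZ} J. Norris, Y. Peres, and A. Zhai, ``Surprise probabilities in Markov chains,'' arXiv:1408.0822, 2014.

\bibitem{Ku} K. Kurdyka, ``On gradients of functions definable in o-minimal structures,'' {\it Ann. Inst. Fourier}, vol. 48, 1998.

\bibitem{HM} D. Hauer and J. Maz\'on, ``Kurdyka--{\L}ojasiewicz--Simon inequality for gradient flows in metric spaces,'' arXiv:1707.03129, 2017.

\bibitem{vdD} L. van den Dries, {\it Tame Topology and O-minimal Structures}. Cambridge Univ. Press, 1998.

\bibitem{CT} M. G. Crandall and L. Tartar, ``Some relations between nonexpansive and order preserving mappings,'' {\it Proc. Amer. Math. Soc.}, vol. 78, 1980.

\bibitem{STKZ} F. Sun, M. Tuo, J. Kurths, and W. Zhu, ``Finite-time consensus of leader-following multi-agent systems with multiple time delays over time-varying topology,'' {\it Int. J. Control Autom. Syst.}, vol. 18, 2020.

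\bibitem{LZKS} H. J. LeBlanc, H. Zhang, X. Koutsoukos, and S. Sundaram, ``Resilient asymptotic consensus in robust networks,'' {\it IEEE J. Sel. Areas Commun.}, vol. 31, 2013.

\bibitem{DMM} L. van den Dries, A. Macintyre, and D. Marker, ``The elementary theory of restricted analytic fields with exponentiation,'' {\it Ann. of Math.}, vol. 140, 1994.

\end{thebibliography}

\end{document}
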